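\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\Chat{\widehat{\mathbb{C}}}
\def\DD{\mathbb{D}}
\def\dD{\partial\mathbb{D}}
\def\LNT{\Lambda_{NT}}
\def\Lfg{\Lambda_{fg}}
\def\ClA{Cl_{\mathcal{A}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\setminus}{\smallsetminus}
\setlist[enumerate,1]{label={\normalfont(\alph*)}}
\setlist[enumerate,2]{label={\normalfont(\roman*)}}

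\title[Radial behaviour of universal covering maps]{Radial behaviour of universal covering maps: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon\DD\to\Omega$ be a universal covering of a plane domain of connectivity greater than two. The Main Theorem of Ferreira and Jov\'e identifies three classifications of the points of the unit circle: by the image of the radius, by depth in an exhaustion of $\Omega$, and by non-tangential limit sets. We give a short proof, which works with any Ohtsuka exhaustion and needs neither Ohtsuka's theorems nor closed geodesics.

The theorem is not true in the generality in which it was stated. We show that it fails exactly when $\Omega$ has a puncture or a visible non-isolated boundary component. We prove it in full for all other domains, and determine which of its implications hold without restriction.
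\end{abstract}

\maketitle

\section{Introduction}

A Riemann map sends every radius of the unit disk to a curve that tends to the boundary of the image. This is no longer so for a universal covering $\pi\colon\DD\to\Omega$ of a multiply connected domain $\Omega\subset\Chat$. The image of the radius $R_\zeta$ at $\zeta\in\dD$ may still tend to $\partial\Omega$, but it may also stay in a compact subset of $\Omega$, or do neither. Following Ferreira and Jov\'e \cite{FJ24}, we then say that $\zeta$ is of \emph{escaping}, \emph{bounded} or \emph{bungee type}, respectively.

There are two other natural ways of sorting the points of the circle. The first uses the deck transformation group $\Gamma$, in the tradition of Hedlund \cite{Hed36} and of Beardon and Maskit \cite{BM74}. One asks whether $\zeta$ lies in the non-tangential limit set $\LNT$ of $\Gamma$ and, if so, whether it lies in the union $\Lfg$ of the non-tangential limit sets of the finitely generated subgroups of $\Gamma$. The second is topological and comes from Ohtsuka \cite{Oht54}. One exhausts $\Omega$ by finitely connected subdomains, lifts their boundary curves, and records the levels of the lifts that separate $0$ from $\zeta$. According to whether this sequence tends to infinity, is bounded, or does neither, $\zeta$ has \emph{infinite}, \emph{finite} or \emph{oscillating depth}.

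The Main Theorem of Ferreira and Jov\'e \cite[Summary 4.15]{FJ24} asserts that the three classifications coincide for domains of connectivity greater than two. It also describes the boundary components that a radius can approach, and how many points there are of each type. Its proof starts from Ohtsuka's description of the unit circle, shows that depth does not depend on the exhaustion, and then passes to an exhaustion bounded by closed geodesics \cite[Props.~4.11 and 4.13]{FJ24}.

Our purpose is to prove this theorem directly. However, the statement needs a correction, because an exhaustion by closed geodesics need not exist. A curve around a puncture has no geodesic representative. Moreover, the geodesic representatives of curves approaching a non-isolated boundary component may accumulate inside $\Omega$, along the edge of a hyperbolic half-plane \cite{Bas93,AR04,BS19}. Borrowing a term from Basmajian and \v{S}ari\'c \cite{BS19}, we call a boundary component $\Sigma$ \emph{visible} if $\pi(R_\zeta)$ tends to $\Sigma$ for some $\zeta$ outside the limit set of $\Gamma$. The two phenomena are excluded by the following conditions.
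\begin{itemize}
\item[(P)] $\partial\Omega$ has no isolated points.
\item[(V)] Every visible component of $\partial\Omega$ is isolated.
\end{itemize}

\begin{thmA}{\bf (The three classifications)}
Let $\Omega$ have connectivity greater than two. Then, for every Ohtsuka exhaustion and every $\zeta\in\dD$,
\[
\begin{array}{lcccl}
\text{escaping type} & \Longleftrightarrow & \zeta\notin\LNT & \Longrightarrow & \text{infinite depth},\\[2pt]
\text{bounded type} & \Longrightarrow & \zeta\in\Lfg & \Longleftrightarrow & \text{finite depth},\\[2pt]
\text{bungee type} & \Longleftarrow & \zeta\in\LNT\setminus\Lfg & \Longleftarrow & \text{oscillating depth}.
\end{array}
\]
If {\normalfont (P)} holds, all the arrows on the left are equivalences. If {\normalfont (V)} holds, so are all the arrows on the right.
\end{thmA}

Theorem A is part of our Main Theorem \ref{thm-main}, which we state once the terminology is in place. Under (P) and (V), that theorem contains every assertion of \cite[Summary 4.15]{FJ24}. Neither condition can be weakened.

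\begin{thmB}{\bf (Both conditions are necessary)}
Let $\Omega$ have connectivity greater than two, and fix any Ohtsuka exhaustion.
\begin{enumerate}
\item If {\normalfont (P)} fails, there is a point of bungee type and finite depth which is associated to an isolated point of $\partial\Omega$.
\item If {\normalfont (V)} fails, there is a point of bungee type and infinite depth.
\end{enumerate}
\end{thmB}

Thus the original statement is true precisely for the domains satisfying (P) and (V), and we prove it for all of them.

The proof rests on one observation. Let $X_n$ be the lift through $0$ of the closure of the $n$-th domain of the exhaustion. Either $X_n$ approaches $\zeta$ non-tangentially, and then $\zeta$ is a non-tangential limit point of the stabiliser of $X_n$, or a single boundary curve of $X_n$ separates $0$ from $\zeta$ (Proposition \ref{prop-dichotomy}). This replaces both Ohtsuka's classification and the change of exhaustion. Convexity then gives the converse implication under (P), and compactness gives the one under (V).

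The definitions and the shape of the statement are those of \cite{FJ24}, and the use of nested lifts is Ohtsuka's. Several of our tools are classical: the reading of $\LNT$ as recurrence of geodesic rays, Picard's theorem at a cusp, distance-minimising rays leaving an end (see e.g.\ \cite[Sect.~2]{HS06}), the ping-pong construction of Schottky and Klein, and the Baire category argument for generic orbits. It is also classical that a surface with cusps carries unbounded recurrent geodesics, which is the reason behind Theorem B(a). No result of \cite{FJ24} or \cite{Oht54} is used.

\subsection*{Structure of the paper}
Section \ref{sect-prelim} contains the definitions and the textbook facts we need. The Main Theorem is proved in Section \ref{sect-main}. Section \ref{sect-sharp}, on which that proof does not depend, contains the proof of Theorem B and examples.

\section{Preliminaries}\label{sect-prelim}

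Throughout, $\Omega\subset\Chat$ is a domain with at least three boundary components, as in \cite[Sect.~4]{FJ24}, and $\pi\colon\DD\to\Omega$ is a universal covering with deck transformation group $\Gamma$. Distances are hyperbolic and diameters are Euclidean.

\subsection{Hyperbolic geometry and limit sets}
Recall that closed hyperbolic disks in $\Omega$ are compact, and that
\[\dist_\Omega(\pi(z),\pi(w))=\min_{\gamma\in\Gamma}\dist_\DD(z,\gamma(w)).\]
For a subgroup $G\le\Gamma$, the \emph{limit set} $\Lambda(G)$ consists of the points of $\dD$ at which the orbit $G(0)$ accumulates, and $\LNT(G)$ of those at which it accumulates non-tangentially. We write $\Lambda=\Lambda(\Gamma)$ and $\LNT=\LNT(\Gamma)$, and call the points of $\dD\setminus\Lambda$ \emph{regular}. The following facts can be found in \cite[Chaps.~5, 7 and 8]{Bea83}.

\begin{prop}{\bf (Standard facts)}\label{prop-standard}
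\begin{enumerate}
\item A sequence tending to $\zeta\in\dD$ does so non-tangentially if and only if it stays at bounded distance from $R_\zeta$. Two geodesic rays with the same endpoint stay at bounded distance from each other.
\item For every $\varepsilon>0$ there is $r>0$ such that every geodesic arc, geodesic ray or horocycle of diameter at least $\varepsilon$ passes within distance $r$ of $0$. The diameter of a hyperbolic disk of fixed radius tends to $0$ as its centre tends to $\dD$.
\item Every $\gamma\in\Gamma\setminus\{\mathrm{id}\}$ is hyperbolic or parabolic. If $\gamma$ is hyperbolic, then $\inf_z\dist(z,\gamma(z))>0$ and its fixed points lie in $\LNT(\langle\gamma\rangle)$. The stabiliser in $\Gamma$ of a point of $\dD$ is cyclic.
\item If $G\le\Gamma$ is not cyclic, then $\Lambda(G)$ is a non-empty perfect set, contained in the closure of every $G$-orbit in $\overline\DD$, and $G$ contains two hyperbolic elements with no common fixed point.
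\end{enumerate}
\end{prop}

\begin{defi}{\bf (Associated boundary components)}
The \emph{angular cluster set} $\ClA(\pi,\zeta)$ consists of all limits of sequences $\pi(z_k)$, where $z_k\to\zeta$ non-tangentially. A component $\Sigma$ of $\partial\Omega$ is \emph{associated} to $\zeta$ if it meets $\ClA(\pi,\zeta)$.
\end{defi}

Note that $\zeta$ and $\gamma(\zeta)$ have the same type and the same associated components, for every $\gamma\in\Gamma$.

\subsection{Ohtsuka exhaustions}
An \emph{Ohtsuka exhaustion} is a sequence of domains $\Omega_n$ with union $\Omega$, such that $\overline{\Omega_n}\subset\Omega_{n+1}$ and $\partial\Omega_n$ consists of finitely many disjoint analytic Jordan curves, none of them contractible in $\Omega$. These are the \emph{curves of depth} $n$. We fix one such exhaustion.

Each component of $\Omega\setminus\overline{\Omega_n}$ is the part of $\Omega$ cut off by a single curve of depth $n$. Given a component $\Sigma$ of $\partial\Omega$, let $D_n(\Sigma)$ be the one whose closure contains $\Sigma$, and let $\sigma_n(\Sigma)$ be its curve. Then $\Sigma=\bigcap_n\overline{D_n(\Sigma)}$, and every nested sequence of such components arises from exactly one $\Sigma$. Moreover, $\Sigma$ is isolated if and only if $D_n(\Sigma)$ is doubly connected for all large $n$. Since the closed $r$-neighbourhood of $\overline{\Omega_n}$ is compact, for all $n$ and $r$,
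\begin{equation}\label{eq-nbhd}
\text{the $r$-neighbourhood of $D_m(\Sigma)$ lies in $D_n(\Sigma)$ when $m$ is large.}
\end{equation}

\begin{obs}{\bf (Independent curves)}\label{obs-winding}
Two curves of the exhaustion that split the components of $\partial\Omega$ in different ways are independent in homology, as their winding numbers show. Hence deck transformations representing them never lie in a common cyclic group. In particular, $\Gamma$ is not cyclic.
\end{obs}

\subsection{Lifts and depth}
We normalise $\pi$ so that $\pi(0)\in\Omega_1$. A \emph{lift of depth} $n$ is a component $C$ of $\pi^{-1}(\sigma)$, where $\sigma$ is a curve of depth $n$. The lifts are pairwise disjoint, and a compact subset of $\DD$ meets only finitely many of them.

Each lift $C$ is invariant under some $\gamma\in\Gamma\setminus\{\mathrm{id}\}$, with compact quotient. Therefore $C$ is at finite Hausdorff distance from the axis of $\gamma$ if $\gamma$ is hyperbolic, and from an invariant horocycle if $\gamma$ is parabolic. It is thus a crosscut of $\DD$, whose endpoints are the fixed points of $\gamma$. In the parabolic case the endpoints coincide, and $C$ is called \emph{degenerate}.

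Let $N(C)$ be the component of $\DD\setminus C$ that does not contain $0$. Let $J(C)$ be the set of points of $\overline{N(C)}\cap\dD$ other than the endpoints of $C$. This is an open arc; for degenerate $C$, it is either empty or the complement of a point.

Let $Y$ be a component of $\pi^{-1}(\Omega_n)$ or of $\pi^{-1}(\Omega\setminus\overline{\Omega_n})$. As every lift divides the disk in two, the components of $\DD\setminus\overline Y$ are the domains cut off by the lifts that bound $Y$, one for each lift. In particular, if $0\notin Y$, then $Y\subset N(B)$ for exactly one lift $B$ bounding $Y$. We call $B$ the \emph{gate} of $Y$.

\begin{defi}{\bf (Fundamental crosscuts)}
A lift $C$ is \emph{fundamental} at $\zeta\in\dD$ if $N(C)$ contains the tip of every Stolz angle at $\zeta$, that is, its intersection with some small Euclidean disk centred at $\zeta$.
\end{defi}

A lift $C$ is fundamental at every point of $J(C)$. A degenerate lift that does not enclose $0$ is fundamental at its endpoint. A non-degenerate lift is not fundamental at its endpoints, since it approaches them non-tangentially. So these are the crosscuts separating $0$ from $\zeta$, with the convention of \cite[Def.~4.5 and Rem.~4.7]{FJ24} about endpoints.

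The domains $N(C)$ of the fundamental crosscuts at $\zeta$ are nested. By local finiteness, these crosscuts form a finite or infinite sequence $C_1,C_2,\dots$ with $N(C_{m+1})\subset N(C_m)$. The radius $R_\zeta$ meets every $C_m$, and if the sequence is infinite, the intersection points tend to $\zeta$. A lift that separates two fundamental crosscuts is itself fundamental, and comes between them in the sequence.

\begin{defi}{\bf (Depth)}
The point $\zeta$ has \emph{finite depth} if the depths of its fundamental crosscuts are bounded, \emph{infinite depth} if they form an infinite sequence tending to infinity, and \emph{oscillating depth} otherwise.
\end{defi}

Our normalisation loses no generality. Moving the base point affects only the finitely many lifts that meet the segment between the old and the new one, and by Proposition \ref{prop-standard}(a) it does not affect the type of any point.

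\section{Radii, lifts and limit sets}\label{sect-main}

\subsection{The geometry of lifts}
We need two short lemmas. The first is classical.

\begin{lemma}{\bf (Parabolic fixed points)}\label{lem-parabolic}
Let $\zeta$ be the fixed point of a parabolic $\gamma\in\Gamma$. Then $\pi(R_\zeta)$ tends to an isolated point $p$ of $\partial\Omega$. Moreover, if $H\subset\DD$ is a closed horodisk at $\zeta$, then $\overline{\pi(H)}=\pi(H)\cup\{p\}$.
\end{lemma}
\begin{proof}
In the half-plane model $\gamma$ is a translation. So an exponential gives a covering $q\colon\DD\to\DD\setminus\{0\}$, with deck group $\langle\gamma\rangle$, which maps the horodisks at $\zeta$ onto the punctured disks about $0$. Write $\pi=f\circ q$. By Picard's theorem, $f$ extends meromorphically to $0$; let $p=f(0)$.

If $p\in\Omega$, then $f=\pi\circ F$ for some $F\colon\DD\to\DD$. Thus $F\circ q$ is a deck transformation, which is absurd because $q$ is not injective. Hence $p\notin\Omega$. As $f(\DD)=\Omega\cup\{p\}$ is open, $p$ is an isolated point of $\partial\Omega$. Both claims now follow from the continuity of $f$.
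\end{proof}

We denote by $\conv C$ the closed hyperbolic convex hull of a lift $C$. The set $\pi(\conv C)$ depends only on the curve $\pi(C)$.

\begin{lemma}{\bf (Size of lifts)}\label{lem-lifts}
Let $\sigma$ be a curve of the exhaustion, and let $C$ be a lift of $\sigma$.
\begin{enumerate}
\item For each $\varepsilon>0$, only finitely many lifts $C'$ of $\sigma$ satisfy $\diam N(C')\geq\varepsilon$.
\item If $C$ is non-degenerate, then $\pi(\conv C)$ is relatively compact in $\Omega$. Otherwise, its closure meets $\partial\Omega$ at most in one isolated point.
\item If $C$ is not fundamental at $\zeta$, then $R_\zeta\cap N(C)\subset\conv C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma\neq\mathrm{id}$ preserve $C$, and let $A$ be its axis or an invariant horocycle.

(a) A sequence of distinct lifts $g_k(C)$, with $g_k\in\Gamma$, leaves every compact set. So do the curves $g_k(A)$, which are at a fixed Hausdorff distance from them. By Proposition \ref{prop-standard}(b), the diameters of $g_k(A)$, and then those of $g_k(C)$, tend to $0$. Hence $\diam N(g_k(C))\to0$.

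(b) If $\gamma$ is hyperbolic, $C$ lies in a closed $r$-neighbourhood of $A$, which is convex and is compact modulo $\gamma$. If $\gamma$ is parabolic, $C$ lies in a closed horodisk, which is convex, and Lemma \ref{lem-parabolic} applies.

(c) Let $z\in R_\zeta\cap N(C)$. The radius meets $C$ before $z$. If it meets $C$ again after $z$, we are done. Otherwise $\zeta\in\overline{N(C)}\setminus J(C)$, so $\zeta$ is an endpoint of $C$. Then $z$ lies on a geodesic ray from a point of $C$ to an endpoint of $C$, and such a ray lies in $\conv C$.
\end{proof}

\subsection{Points of escaping type}

\begin{prop}{\bf (Radii and associated components)}\label{prop-escaping}
Let $\zeta\in\dD$.
\begin{enumerate}
\item $\zeta$ is of escaping type if and only if $\zeta\notin\LNT$.
\item $\Sigma$ is associated to $\zeta$ if and only if $\pi(R_\zeta)$ meets $D_n(\Sigma)$ for every $n$.
\item If $\zeta$ is of escaping type, there is a component $\Sigma$ such that $\pi(R_\zeta)$ eventually stays in each $D_n(\Sigma)$. It is the only component associated to $\zeta$, and $\ClA(\pi,\zeta)\subset\Sigma$.
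\end{enumerate}
\end{prop}
\begin{proof}
(a) The curve $\pi(R_\zeta)$ fails to tend to $\partial\Omega$ exactly when some sequence in $R_\zeta$ tends to $\zeta$ while staying at bounded distance from $\Gamma(0)$. By Proposition \ref{prop-standard}(a), this means that $\zeta\in\LNT$.

(b) If $\pi(R_\zeta)$ meets every $D_n(\Sigma)$, it accumulates on $\Sigma$. Conversely, if $\Sigma$ is associated to $\zeta$, then every $D_m(\Sigma)$ comes within a fixed distance of $\pi(R_\zeta)$, and \eqref{eq-nbhd} applies.

(c) For each $n$, the curve $\pi(R_\zeta)$ eventually stays in one component of $\Omega\setminus\overline{\Omega_n}$. These components are nested, so they are the $D_n(\Sigma)$ for some $\Sigma$. By \eqref{eq-nbhd}, the image of any sequence tending non-tangentially to $\zeta$ also eventually stays in each $D_n(\Sigma)$.
\end{proof}

In particular, a component is visible if and only if it is associated to a regular point.

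\subsection{Points of finite depth}
Let $X_n$ be the component of $\pi^{-1}(\overline{\Omega_n})$ containing $0$, and let $\Gamma_n$ be its stabiliser in $\Gamma$. Then $X_n$ covers the compact surface $\overline{\Omega_n}$ with deck group $\Gamma_n$. Hence $\Gamma_n$ is finitely generated, and $X_n$ lies within bounded distance of its subset $\Gamma_n(0)$. An element $\gamma\in\Gamma$ belongs to $\Gamma_n$ as soon as the segment $[0,\gamma(0)]$ projects into $\Omega_n$. So every finitely generated subgroup lies in some $\Gamma_n$, and
\begin{equation}\label{eq-fg}
\Lfg=\bigcup_n\LNT(\Gamma_n).
\end{equation}

\begin{prop}{\bf (The basic dichotomy)}\label{prop-dichotomy}
If $\zeta\in\LNT(\Gamma_n)$, then no lift of depth at least $n$ is fundamental at $\zeta$. If $\zeta\notin\LNT(\Gamma_n)$, then some lift of depth $n$ is fundamental at $\zeta$.
\end{prop}
\begin{proof}
By the above, $\zeta\in\LNT(\Gamma_n)$ if and only if $X_n$ contains a sequence tending to $\zeta$ non-tangentially. If it does, no lift $C$ of depth at least $n$ is fundamental, because $N(C)\cap X_n=\emptyset$.

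If it does not, every Stolz angle at $\zeta$ has a tip disjoint from $X_n$. These tips are connected and contain tails of $R_\zeta$, so they all lie in the same component of $\DD\setminus X_n$. That component is $N(C)$ for a lift $C$ of depth $n$, and $C$ is fundamental.
\end{proof}

\begin{cor}{\bf (Depth and type)}\label{cor-depth}
\begin{enumerate}
\item $\zeta$ has finite depth if and only if $\zeta\in\Lfg$.
\item Points of bounded type have finite depth, and points of escaping type have infinite depth.
\item If {\normalfont (P)} holds, points of finite depth are of bounded type.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (a) is Proposition \ref{prop-dichotomy} together with \eqref{eq-fg}.

(b) The radius meets every fundamental crosscut, so their depths are bounded if $\zeta$ is of bounded type. If $\zeta$ is of escaping type, then $\zeta\notin\LNT$, so there are infinitely many fundamental crosscuts by (a). Their intersections with $R_\zeta$ tend to $\zeta$, so their depths tend to infinity.

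(c) Choose $n$ such that no lift of depth $n$ is fundamental at $\zeta$. By Lemma \ref{lem-lifts}(c), $R_\zeta$ is covered by $X_n$ and the convex hulls of the lifts bounding $X_n$. Thus $\pi(R_\zeta)$ is covered by $\overline{\Omega_n}$ and finitely many sets $\pi(\conv C)$. Under (P), these are relatively compact in $\Omega$ by Lemma \ref{lem-lifts}(b).
\end{proof}

\subsection{Isolated boundary components}

\begin{prop}{\bf (Isolated components)}\label{prop-isolated}
Let $\Sigma$ be an isolated boundary component, associated to $\zeta$.
\begin{enumerate}
\item If $\Sigma$ is not a point, then $\zeta$ is regular.
\item If $\Sigma$ is a point and $\zeta$ is of escaping type, then $\zeta$ is a parabolic fixed point.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $n$ such that $D=D_n(\Sigma)$ is doubly connected. The curve $\sigma=\sigma_n(\Sigma)$ generates the fundamental group of $D\cup\sigma$, so each component of $\pi^{-1}(D)$ is bounded by a single lift. These components are therefore the domains $N(C)$, where $C$ runs over the lifts of $\sigma$. They contain no point of $\Gamma(0)$, so $J(C)\cap\Lambda=\emptyset$. As $\Lambda$ is infinite, $J(C)$ is empty if $C$ is degenerate.

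(a) If $C$ were degenerate, $N(C)$ would be the domain it encloses, and would contain a horodisk at its endpoint. By Lemma \ref{lem-parabolic}, $\overline D\cap\partial\Omega=\Sigma$ would then contain an isolated point of $\partial\Omega$, which is impossible. Hence the lifts of $\sigma$ are non-degenerate, and $\pi(\conv C)$ is relatively compact in $\Omega$. By Proposition \ref{prop-escaping}(b), $\pi(R_\zeta)\cap D$ is not contained in this set. So, by Lemma \ref{lem-lifts}(c), some lift $C$ of $\sigma$ is fundamental at $\zeta$. Then $\zeta\in J(C)$, and $\zeta$ is regular.

(b) Small circles around $\Sigma$ are homotopic to $\sigma$. Their hyperbolic lengths tend to $0$, by comparison with a punctured disk contained in $\Omega$. By Proposition \ref{prop-standard}(c), the lifts of $\sigma$ are degenerate. A tail of $R_\zeta$ lies in some $N(C)$, and $J(C)=\emptyset$, so $\zeta$ is the endpoint of $C$.
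\end{proof}

\subsection{Points of infinite depth}

\begin{prop}{\bf (Infinite depth and visibility)}\label{prop-infinite}
If some point $\zeta$ has infinite depth but is not of escaping type, then $\Omega$ has a visible non-isolated boundary component.
\end{prop}
\begin{proof}
Let $\{C_m\}_m$ be the fundamental crosscuts at $\zeta$, and fix $n$. From some index on, the $C_m$ have depth greater than $n$, so no lift of depth $n$ separates two of them. They therefore lie in a single component $Y_n$ of $\pi^{-1}(\Omega\setminus\overline{\Omega_n})$, and $\zeta\in\overline{Y_n}$. The $Y_n$ are nested, so $\pi(Y_n)=D_n(\Sigma)$ for some boundary component $\Sigma$.

Suppose that $\Sigma$ is isolated. For large $n$, as in the previous proof, $Y_n$ is of the form $N(C)$. It then contains $N(C_m)$ for large $m$, and with it a tail of $R_\zeta$. This would make $\zeta$ escaping, so $\Sigma$ is not isolated.

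Since $\zeta\in\LNT$, there are distinct $g_k\in\Gamma$ such that the rays $g_k(R_\zeta)$ pass within a fixed distance of $0$. Along a subsequence, their ends $g_k(0)$ and $g_k(\zeta)$ tend to points $a,b\in\dD$, and $a\neq b$ because the rays do not shrink to a point. Note that $g_k(z)\to a$ for every $z\in\DD$.

Fix $n$ and $z\in Y_n$. The gate $B_k$ of $g_k(Y_n)$ is a lift of $\sigma_n(\Sigma)$, and $\overline{N(B_k)}$ contains $g_k(z)$ and $g_k(\zeta)$. By Lemma \ref{lem-lifts}(a), some lift $B$ equals $B_k$ for infinitely many $k$. Then $a,b\in\overline{N(B)}$, so $J(B)$ contains one of the two open arcs between $a$ and $b$.

One of these two arcs, say $I$, occurs for infinitely many $n$. Every point of $I$ thus has a fundamental crosscut lying over $\sigma_n(\Sigma)$ for infinitely many $n$. Such a point is associated to $\Sigma$ by Proposition \ref{prop-escaping}(b), and is not a hyperbolic fixed point by Corollary \ref{cor-depth}(a). Hyperbolic fixed points are dense in $\Lambda$ by Proposition \ref{prop-standard}(d), so $I\cap\Lambda=\emptyset$. Hence $\Sigma$ is visible.
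\end{proof}

\subsection{Existence of points of each type}

\begin{prop}{\bf (Abundance of the three types)}\label{prop-existence}
\begin{enumerate}
\item Every boundary component $\Sigma$ is associated to infinitely many points of escaping type.
\item There are uncountably many points of bounded type.
\item If $\Omega$ has a non-isolated boundary component, then there are uncountably many points of oscillating depth and bungee type, each of which is associated to all non-isolated boundary components.
\end{enumerate}
\end{prop}
\begin{proof}
(a) For each $k$, pick a point of $D_k(\Sigma)$, and let $w_k$ be a preimage of it of least modulus. Then
\[\dist_\Omega(\pi(0),\pi(w))=\dist_\DD(0,w)\qquad\text{for all } w\in[0,w_k].\]
Along a subsequence, $w_k\to\zeta\in\dD$. The identity persists on $R_\zeta$, so $\zeta$ is of escaping type.

Given $n$, choose $r$ such that $\overline{\Omega_n}$ lies within distance $r$ of $\pi(0)$. For large $k$, the part of $[0,w_k]$ at distance greater than $r$ from $0$ projects to a curve that avoids $\overline{\Omega_n}$ and ends in $D_n(\Sigma)$, and hence lies in $D_n(\Sigma)$. In the limit, $\pi(R_\zeta)$ meets $\overline{D_n(\Sigma)}$ for every $n$. So $\Sigma$ is associated to $\zeta$, and to every point of $\Gamma(\zeta)$. This orbit is infinite by Proposition \ref{prop-standard}(d).

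\smallskip
(b) Take hyperbolic $\alpha_1,\alpha_2\in\Gamma$ with no common fixed point. Let $I_1,I_2\subset\dD$ be small disjoint closed arcs around their attracting points, and put $I=I_1\cup I_2$. Let $V\subset\overline\DD\setminus I$ be a compact neighbourhood of their repelling points that contains $0$. After replacing $\alpha_1$ and $\alpha_2$ by high powers,
\[\alpha_j(I)\subset I_j\quad\text{and}\quad\alpha_j^{-1}(V)\subset V\qquad(j=1,2).\]
Given a sequence $j_1,j_2,\ldots\in\{1,2\}$, put $h_k=\alpha_{j_1}\cdots\alpha_{j_k}$. The compact sets $h_k(I)$ decrease strictly; pick $\zeta$ in their intersection. Different sequences give different points, so it suffices to show that $\zeta$ is of bounded type.

Each ray $h_k^{-1}(R_\zeta)$ joins $V$ to $I$, so it passes within a fixed distance of $0$. Hence $R_\zeta$ passes within a fixed distance of every $h_k(0)$. These points are distinct, so they tend to $\dD$, and consecutive ones are a bounded distance apart. It follows that all of $R_\zeta$ lies within bounded distance of $\Gamma(0)$, as required.

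\smallskip
(c) Let $\mathcal S$ be the countable set of those curves of the exhaustion that have at least two components of $\partial\Omega$ on each side. If $\Sigma$ is non-isolated, then $\sigma_n(\Sigma)\in\mathcal S$ for all large $n$.

We claim that $J(C)$ meets $\Lambda$ for every lift $C$ of a curve $\sigma\in\mathcal S$. Indeed, let $Y\subset N(C)$ be the component of $\pi^{-1}(\Omega\setminus\sigma)$ adjacent to $C$. Then $\pi(Y)$ contains a curve of the exhaustion which separates two boundary components lying on the same side of $\sigma$. By Remark \ref{obs-winding}, the stabiliser of $Y$ is not cyclic. Its limit set is therefore infinite, and it lies in $\overline Y\subset\overline{N(C)}$. This proves the claim.

For $\sigma\in\mathcal S$ and $k\geq1$, let $U_{\sigma,k}$ be the union of the open arcs $J(C)$ over all lifts $C$ of $\sigma$ with $\diam N(C)<1/k$. By Proposition \ref{prop-standard}(d), every point of $\Lambda$ is a limit of endpoints of distinct lifts of $\sigma$. So $U_{\sigma,k}\cap\Lambda$ is dense in $\Lambda$, by the claim and Lemma \ref{lem-lifts}(a). By Baire's theorem, uncountably many points of the perfect set $\Lambda$ lie in all the $U_{\sigma,k}$.

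Such a point has infinitely many fundamental crosscuts over each $\sigma\in\mathcal S$. It therefore has oscillating depth, is of bungee type by Corollary \ref{cor-depth}(b), and is associated to every non-isolated component by Proposition \ref{prop-escaping}(b).
\end{proof}

\subsection{The Main Theorem}
We collect the results of this section, keeping the lettering of \cite[Summary 4.15]{FJ24}.

\begin{thm}{\bf (Main Theorem)}\label{thm-main}
Let $\Omega$ have connectivity greater than two, let $\pi\colon\DD\to\Omega$ be a universal covering, fix an Ohtsuka exhaustion, and let $\zeta\in\dD$.
\begin{enumerate}
\item $\zeta$ is of escaping type if and only if $\zeta\notin\LNT$. These conditions imply that $\zeta$ has infinite depth, and are equivalent to it under {\normalfont (V)}. For $\zeta$ of escaping type:
\begin{enumerate}
\item exactly one boundary component $\Sigma$ is associated to $\zeta$, and $\ClA(\pi,\zeta)\subset\Sigma$;
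\item if $\Sigma$ is isolated and is not a point, then $\zeta$ is regular;
\item $\Sigma$ is an isolated point if and only if $\zeta$ is a parabolic fixed point.
\end{enumerate}
\item $\zeta$ has finite depth if and only if $\zeta\in\Lfg$. These conditions hold if $\zeta$ is of bounded type, and are equivalent to bounded type under {\normalfont (P)}.
\item If $\zeta$ has oscillating depth, then $\zeta\in\LNT\setminus\Lfg$, and the converse holds under {\normalfont (V)}. If $\zeta\in\LNT\setminus\Lfg$, then $\zeta$ is of bungee type, and the converse holds under {\normalfont (P)}. A component associated to a point of bungee type is non-isolated or is a point; under {\normalfont (P)}, it is non-isolated.
\item Every boundary component is associated to infinitely many points of escaping type.
\item Uncountably many points are of bounded type.
\item Given any non-empty family of non-isolated boundary components, uncountably many points of oscillating depth and bungee type are associated to every member of the family.
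\end{enumerate}
\end{thm}
\begin{proof}
In (a), the first equivalence and (i) are Proposition \ref{prop-escaping}. The relation with depth is Corollary \ref{cor-depth}(b) and Proposition \ref{prop-infinite}. Items (ii) and (iii) are Proposition \ref{prop-isolated} and Lemma \ref{lem-parabolic}.

Part (b) is Corollary \ref{cor-depth}. The implications in (c) follow from (a) and (b) by taking complements. The last sentence of (c) follows from Proposition \ref{prop-isolated}(a), since regular points are of escaping type. Parts (d), (e) and (f) are Proposition \ref{prop-existence}.
\end{proof}

\begin{obs}
In (f), one cannot require in general that the given components be the only associated ones, even for a countable family. By Proposition \ref{prop-escaping}(b), any component on which associated components accumulate is also associated.
\end{obs}

\section{Necessity of the two conditions}\label{sect-sharp}

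\subsection{Punctures}

\begin{proof}[Proof of Theorem B(a)]
Let $p$ be an isolated point of $\partial\Omega$. By Theorem \ref{thm-main}(a) and (d), $\{p\}$ is associated to the fixed point $\xi$ of some parabolic $\gamma\in\Gamma$. Take $n$ so large that $\Gamma_n$ contains $\gamma$ and is not cyclic.

By Proposition \ref{prop-escaping}(b), the points of $\Lambda(\Gamma_n)$ associated to $\{p\}$ form a $G_\delta$ set. This set contains the orbit $\Gamma_n(\xi)$, so it is dense in $\Lambda(\Gamma_n)$, and hence uncountable. Choose a point $\zeta$ in it which is not an endpoint of any lift. Since $\zeta\in\overline{X_n}$, no lift of depth at least $n$ is fundamental at $\zeta$. So $\zeta$ has finite depth, and is not of escaping type. It is not of bounded type either, because it is associated to $\{p\}$.
\end{proof}

The simplest example is $\Chat\setminus\{0,1,\infty\}$. Here $\Gamma$ is finitely generated, so $\LNT=\Lfg$, and yet there are points of bungee type.

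\subsection{Visible non-isolated components}
The idea is to wind many times around each curve $\sigma_n(\Sigma)$ before crossing it for good. The resulting path leaves every compact set, but the geodesic ray it determines does not.

\begin{proof}[Proof of Theorem B(b)]
Let $\xi$ be a regular point associated to a non-isolated component $\Sigma$. Let $Y_n$ be the component of $\pi^{-1}(D_n(\Sigma))$ that contains a tail of $R_\xi$, and let $B_n$ be its gate. Then $B_{n+1}\subset Y_n\subset N(B_n)$. The arcs $J(B_n)$ decrease and have their endpoints in $\Lambda$, so they all contain the component $I$ of $\dD\setminus\Lambda$ through $\xi$.

As $\Sigma$ is not isolated, we may pass to a subsequence, which we relabel, along which the curves $\pi(B_n)$ split $\partial\Omega$ in pairwise different ways. By Remark \ref{obs-winding} and Proposition \ref{prop-standard}(c), no two $B_n$ then share an endpoint, so $\overline{J(B_{n+1})}\subset J(B_n)$. After discarding the first one, the $B_n$ are non-degenerate. Their endpoints $a_n,b_n$, labelled consistently, converge monotonically to points $a,b$, which are distinct because $I\subset J(B_n)$.

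Let $\gamma_n\in\Gamma$ preserve $B_n$, with attracting point $a_n$ and repelling point $b_n$. It also preserves $Y_n$ and $N(B_n)$. Put $h_0=\mathrm{id}$ and $h_n=h_{n-1}\gamma_n^{m_n}$, choosing each $m_n$ in turn so large that
\begin{equation}\label{eq-powers}
|h_n^{-1}(0)-b_n|<\tfrac1n
\quad\text{and}\quad
|\gamma_n^{m_n}(x)-a_n|<\tfrac1n\ \text{ for all }x\in\overline{J(B_{n+1})}.
\end{equation}
Let $E_n=h_{n-1}(B_n)=h_n(B_n)$. The domains $h_{n-1}(N(B_n))=h_n(N(B_n))$ decrease with $n$ and omit $0$, so they are the domains $N(E_n)$. Moreover, $\overline{J(E_{n+1})}\subset J(E_n)$. Hence there is a point $\zeta$ lying in all the arcs $J(E_n)$, and every $E_n$ is fundamental at $\zeta$.

Both $E_n$ and $E_{n+1}$ lie in the connected set $h_n(Y_n\cup B_n)$, which meets no lift of smaller depth than $B_n$. So the fundamental crosscuts between $E_n$ and $E_{n+1}$ are at least as deep as $B_n$, and $\zeta$ has infinite depth. In particular, it is not of bounded type.

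On the other hand, $h_n^{-1}(\zeta)\in\gamma_{n+1}^{m_{n+1}}(J(B_{n+2}))$. By \eqref{eq-powers}, the ends of the rays $h_n^{-1}(R_\zeta)$ tend to $b$ and $a$. These rays therefore pass within a fixed distance of $0$, and $R_\zeta$ passes within a fixed distance of the points $h_n(0)$, which tend to $\dD$. Thus $\zeta\in\LNT$, and $\zeta$ is of bungee type.
\end{proof}

\begin{ex}{\bf (A domain satisfying (P) but not (V))}
Let $\Omega$ be obtained from $\DD$ by removing a sequence of disjoint closed disks, contained in $\DD\cap\{\operatorname{Re}z>0\}$, which converges to $1$. The unit circle is a non-isolated component of $\partial\Omega$, and we claim that it is visible.

Let $\psi$ be a branch of $\pi^{-1}$ on $W=\DD\cap\{\operatorname{Re}z<0\}$. Then $|\psi(z)|\to1$ as $z$ tends to any point of the left half of the circle, so $\psi$ extends holomorphically across it by reflection. The extension is an open map, so $\psi(W)$ contains all points of $\DD$ close to $\xi=\psi(-1)$. As $\pi$ is injective on $\psi(W)$, the point $\xi$ is regular, and $\pi(R_\xi)$ tends to $-1$. This proves the claim.
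\end{ex}

\begin{obs}{\bf (Domains satisfying (V))}
Condition (V) holds trivially if $\Omega$ is finitely connected, or if $\Lambda=\dD$. It also holds if every non-isolated boundary component is a point. Indeed, suppose that such a component $\{p\}$ is visible. In the first paragraph of the proof of Theorem B(b), every point of the arc $I$ is regular and associated to $\{p\}$, so $\pi$ has angular limit $p$ throughout $I$. But by the Lusin--Privalov theorem \cite[Chap.~8]{CL66}, a non-constant meromorphic function in $\DD$ cannot have the same angular limit on a set of positive length. In particular, the complement of a Cantor set satisfies both (P) and (V).
\end{obs}

\begin{thebibliography}{Oht54}

\bibitem[AR04]{AR04}
V.~\'Alvarez and J.~M. Rodr\'iguez, \emph{Structure theorems for Riemann and topological surfaces}, J. London Math. Soc. (2) \textbf{69} (2004), 153--168.

\bibitem[Bas93]{Bas93}
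A.~Basmajian, \emph{Hyperbolic structures for surfaces of infinite type}, Trans. Amer. Math. Soc. \textbf{336} (1993), 421--444.

\bibitem[Bea83]{Bea83}
A.~F. Beardon, \emph{The geometry of discrete groups}, Springer, 1983.

\bibitem[BM74]{BM74}
A.~F. Beardon and B.~Maskit, \emph{Limit points of Kleinian groups and finite sided fundamental polyhedra}, Acta Math. \textbf{132} (1974), 1--12.

\bibitem[B\v{S}19]{BS19}
A.~Basmajian and D.~\v{S}ari\'c, \emph{Geodesically complete hyperbolic structures}, Math. Proc. Cambridge Philos. Soc. \textbf{166} (2019), 219--242; arXiv:1508.02280.

\bibitem[CL66]{CL66}
E.~F. Collingwood and A.~J. Lohwater, \emph{The theory of cluster sets}, Cambridge University Press, 1966.

\bibitem[FJ24]{FJ24}
G.~R. Ferreira and A.~Jov\'e, \emph{Boundary behaviour of universal covering maps}, arXiv:2409.01070. Statements and numbering refer to the version of September 2024.

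\bibitem[Hed36]{Hed36}
G.~A. Hedlund, \emph{Fuchsian groups and transitive horocycles}, Duke Math. J. \textbf{2} (1936), 530--542.

\bibitem[HS06]{HS06}
A.~Haas and P.~Susskind, \emph{The geometry at infinity of a hyperbolic Riemann surface of infinite type}, arXiv:math/0611578.

\bibitem[Oht54]{Oht54}
M.~Ohtsuka, \emph{Boundary components of Riemann surfaces}, Nagoya Math. J. \textbf{7} (1954), 65--83.

\end{thebibliography}

\end{document}
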